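\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\gap}{\mathrm{gap}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The stability threshold of an alternate scheme]{The sharp stability threshold of an alternate Lagrangian scheme for evolutionary games}
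\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behaviour of the alternate Lagrangian scheme, with an entropic update of the labels, for spatially inhomogeneous evolutionary games whose payoff derives from an analytic potential. The energy error, which measures the regret of the population, stays bounded forever if the $n$-th time step is $c/\log n$. We prove that this threshold is sharp up to the constant. In particular, no constant step is small enough: for one fixed game and initial distribution, the exact solution stays in a compact set, while for every small step some agent of the scheme oscillates with an amplitude growing like $\sqrt n$. A special case of the scheme is the alternating multiplicative weights algorithm for zero-sum games. We show that the rate $O(1/n)$ fails for it at every constant step, already in $2\times2$ games, and that its worst-case duality gap under the best nonincreasing steps has exact order $\log n/n$.
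\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Players revise their strategies at discrete times, whereas evolutionary game theory describes them by differential equations. Over a bounded time interval the two descriptions agree. Whether an equilibrium emerges, however, is a question about long times, and there the timing of the revisions matters. In a zero-sum game the replicator equation has a conserved energy \cite{Hof}, which forces the averaged strategies to approach equilibrium at rate $1/t$. If the players revise simultaneously, the energy increases and the strategies are driven to the boundary of the simplex \cite{BP}. If they take turns, the energy is preserved much better. The aim of this paper is to find out exactly how much stability is gained by taking turns.

\smallskip
\paragraph{\textbf{Overview of the problem and state of the art.}}
In the spatially inhomogeneous games of Ambrosio, Fornasier, Morandotti, and Savar\'e \cite{AFMS}, extended in \cite{MS}, an agent has a position $x\in\R^d$ and a mixed strategy, or label, $\lambda\in\Pp(U)$. The label determines the velocity and follows a replicator equation with a position-dependent payoff. The distribution of the agents solves a nonlinear continuity equation
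\begin{equation}\label{NCE}
\partial_t\Psi_t+\mathrm{div}(b_{\Psi_t}\Psi_t)=0 .
\end{equation}
Almi, Morandotti, and Solombrino \cite{AMS} derived \eqref{NCE} from an \emph{alternate Lagrangian scheme}, in which each agent first revises the label and then moves according to the revised label. The revision is either an explicit step or a minimizing movement. Their convergence theorems concern a fixed time interval, on which the order of the two updates only affects terms that vanish with the step.

The long-time effect of alternation has been studied mostly for two-player zero-sum games. Without constraints, alternating gradient descent with a small constant step has bounded orbits and bounded regret \cite{BGP}. The counterpart for the replicator equation is the alternating multiplicative weights algorithm. For it, Wibisono, Tao, and Piliouras \cite{WTP} bounded the duality gap of the averaged strategies after $n$ steps by $O(n^{-2/3})$. Katona, Wang, and Wibisono \cite{KWW} obtained $O(n^{-4/5})$, conjectured $O(n^{-1+\eps})$, and showed that the rate $O(1/n)$ would follow from a convergence condition on the modified Hamiltonian. Nan and Kroer \cite{NK} recently proved $O(\log n/n)$. The rate $O(1/n)$ is now known for alternating projected gradient descent \cite{NIKD} and for specially designed alternating algorithms \cite{TZ,Zh}. To our knowledge it has remained open whether alternating multiplicative weights achieves it too, and whether its energy stays bounded once the step is small compared with the payoffs.

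\smallskip
\paragraph{\textbf{Results of this paper.}}
We answer both questions in the negative and identify the correct threshold. We consider games in which a strategy is rewarded for decreasing an interaction potential. The scheme is that of \cite[Section~4]{AMS}, with the relative entropy in place of the squared Hellinger distance. This does not change the limit equation, and it makes alternating multiplicative weights a special case. Let $\tau_0\ge\tau_1\ge\dots$ be the time steps, with $\tau_0$ small, and let $\E_n$ be the energy error after $n$ steps. We prove the following.
\begin{itemize}
\item For every game in the class, $|\E_n|\le C\tau_0+C\sum_{i<n}\tau_ie^{-c/\tau_i}$ (Theorem~\ref{t:stab}).
\item For \emph{every} small constant step there is a game with two strategies in which $\E_n=b\sqrt n+O(1)$ for all $n$, with $b>0$ (Theorem~\ref{t:escape}).
\item For \emph{every} nonincreasing sequence of steps whose average up to time $n$ exceeds $C/\log n$, there is a game with two strategies in which $\E_n$ is at least a power of $n$ (Theorem~\ref{t:schedule}).
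\end{itemize}
Thus the borderline for stability is $\tau_n\asymp1/\log n$. It is attained by a single spatial game with a single initial distribution (Corollary~\ref{c:pop}). For zero-sum games with at most $m$ strategies per player and payoffs in $[-1,1]$, Theorem~\ref{t:matrix} gives
\[
\inf_{1\ge\tau_0\ge\tau_1\ge\dots}\ \sup_{\text{games}}\ \gap_n\ \asymp\ \frac{\log m\,\log n}{n},
\]
as long as $\log m$ is at most a small power of $n$. The logarithm in \cite{NK} is therefore necessary.

The first item adapts classical backward error analysis \cite{Nei,BG,HLW} to the mean-field setting and to variable steps; for matrix games it recovers the order of the bound in \cite{NK}. The lower bounds are our main contribution. They rest on a game in which the agent crosses a potential well quickly in one direction and very slowly in the other. At each fast crossing the scheme changes the energy by an exponentially small amount, whose sign depends on where the crossing time falls between two grid points. We compute this amount, uniformly over all energies above a fixed level, by following the discrete orbit in complex time up to a singularity. This idea comes from the theory of splitting of separatrices \cite{GL}. The slow return then turns the tiny change of energy into a shift of the next crossing time by many grid points. A shooting argument lets us prescribe all the crossing times, as in the anti-integrable limit of the standard map \cite{AA}. The escaping orbits are analogues of its accelerator modes \cite{Chi}.

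\smallskip
Section~\ref{s:hp} describes the games, and Section~\ref{s:scheme} the scheme and its stability. In Section~\ref{s:kick} we analyse a single crossing, and in Section~\ref{s:escape} we construct the escaping orbits. Section~\ref{s:matrix} deals with matrix games.

\section{The mathematical setting}\label{s:hp}

\paragraph{\textbf{Basic notation.}}
Let $U$ be a compact metric space and $Y\coloneqq\R^d\times\Pp(U)$. We write $\Pp_c(Y)$ for the probability measures on $Y$ with compact support, and $\KL$ for the relative entropy. The letters $c,C$ denote positive absolute constants, which may change from line to line. Unless otherwise stated, the constants in $O(\cdot)$ and $\asymp$ are absolute as well.

We shall use the functions
\[
f(a)\coloneqq\log(1+e^a),\qquad \sigma\coloneqq f',\qquad g(a)\coloneqq\log\cosh(a/2).
\]
They satisfy $\sigma'=\sigma(1-\sigma)$ and $g'=\sigma-\frac12$. For complex $a,\alpha$ and $q\coloneqq1+\sigma(a)(e^\alpha-1)$ we have
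\begin{equation}\label{e:add}
\frac{1+e^{a+\alpha}}{1+e^a}=q,\qquad
\sigma(a+\alpha)=\frac{\sigma(a)e^\alpha}{q}=\sigma(a)+\frac{\sigma'(a)(e^\alpha-1)}{q},\qquad
\sigma'(a+\alpha)=\frac{\sigma'(a)e^\alpha}{q^2}.
\end{equation}

\smallskip
\paragraph{\textbf{Functional setting.}}
A game is given by a velocity $v$ and a potential $W$ such that
\begin{itemize}
\item[$(v)$] $v\colon U\to\R^d$ is Lipschitz and $|v|_\infty\le1$;
\item[$(W)$] $W\colon\R^d\times\R^d\to\R$ is symmetric and extends holomorphically to the set where $|\im x|_\infty<1$ and $|\im x'|_\infty<1$, on which $|\nabla_xW(x,x')|_1\le2$.
\end{itemize}
Any other values of these bounds reduce to the above by rescaling space and time. The payoff is $J(x,u,x',u')\coloneqq-v(u)\cdot\nabla_xW(x,x')$. It does not depend on the strategy $u'$ of the opponent, as in the undisclosed games of \cite{BFS}. We put
\[
(J*\Psi)(x,u)\coloneqq-v(u)\cdot\int_Y\nabla_xW(x,x')\,\di\Psi(x',\lambda'),\qquad
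\Ww(\Psi)\coloneqq\frac12\int_Y\!\int_YW(x,x')\,\di\Psi\,\di\Psi .
\]
The solution of \eqref{NCE} starting from $\widehat\Psi\in\Pp_c(Y)$ is the image of $\widehat\Psi$ under the characteristics \cite{AFMS}
\[
\dot x=\int_Uv\,\di\lambda,\qquad
\dot\lambda=\Big((J*\Psi_t)(x,\cdot)-\int_U(J*\Psi_t)(x,u)\,\di\lambda(u)\Big)\lambda .
\]
Along the characteristic starting from $(\hat x,\hat\lambda)$, the label is proportional to $e^{p\cdot v}\hat\lambda$, where $p(0)=0$ and
\begin{equation}\label{e:ham}
\dot p=-\int_Y\nabla_xW(x,x')\,\di\Psi_t,\qquad \dot x=\nabla\Lambda_{\hat\lambda}(p),\qquad
\Lambda_{\hat\lambda}(p)\coloneqq\log\int_Ue^{p\cdot v}\,\di\hat\lambda .
\end{equation}
Differentiating shows that the energy $\int_Y\Lambda_{\hat\lambda}(p)\,\di\widehat\Psi+\Ww(\Psi_t)$ is constant in time.

\section{The entropic alternate Lagrangian scheme}\label{s:scheme}

Throughout the paper the steps satisfy $\tau_0\ge\tau_1\ge\dots>0$, and $t_n\coloneqq\sum_{i<n}\tau_i$. The state $(x_n,\lambda_n)$ of an agent is a function of its initial state $(x_0,\lambda_0)=(\hat x,\hat\lambda)$, and $\Psi_n\coloneqq(x_n,\lambda_n)_\#\widehat\Psi$.

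\textbf{Step 1.} The new label $\lambda_{n+1}$ is the minimizer over $\Pp(U)$ of
\[
\lambda\mapsto-\int_U(J*\Psi_n)(x_n,u)\,\di\lambda(u)+\frac1{\tau_n}\KL(\lambda\,|\,\lambda_n).
\]

\textbf{Step 2.} The new position is $x_{n+1}\coloneqq x_n+\tau_n\int_Uv\,\di\lambda_{n+1}$.

By the Gibbs variational principle, $\lambda_n$ is proportional to $e^{p_n\cdot v}\hat\lambda$, where $p_0=0$ and
\begin{equation}\label{e:scheme}
p_{n+1}=p_n-\tau_n\int_Y\nabla_xW(x_n,x')\,\di\Psi_n,\qquad x_{n+1}=x_n+\tau_n\nabla\Lambda_{\hat\lambda}(p_{n+1}).
\end{equation}
This is the symplectic Euler method for \eqref{e:ham}. Since \eqref{e:ham} is a globally Lipschitz equation in $C(\spt\widehat\Psi;\R^{2d})$, the scheme converges on bounded time intervals as $\tau_0\to0$. The energy error is
\begin{equation}\label{e:E}
\E_n\coloneqq\int_Y\Lambda_{\hat\lambda}(p_n)\,\di\widehat\Psi-\big(\Ww(\widehat\Psi)-\Ww(\Psi_n)\big).
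\end{equation}
By the same principle, $\Lambda_{\hat\lambda}(p_n)$ is the largest total payoff that a fixed mixed strategy $\lambda$ would have earned along the path of the agent, net of the cost $\KL(\lambda\,|\,\hat\lambda)$. The bracket in \eqref{e:E} is what the population has actually gained. In this sense $\E_n$ is its regret.

The next lemma follows the method of \cite{BG,HLW}. We keep track of a local factor $B$, which will be needed in Section~\ref{s:escape}. We set $c_0\coloneqq1/100$.

\begin{lemma}\label{l:bea}
Fix a norm on $\mathbb C^{2D}$, and let $\{\cdot,\cdot\}$ be a constant multiple of the canonical Poisson bracket. Let $F(p)$ and $G(x)$ be real functions which are holomorphic on the open unit ball around each real point $z$. Assume that on these balls their Hamiltonian vector fields have norm at most $2$, and that
\[
B(z)\coloneqq\sup_{\|\zeta\|<1}|\{F,G\}(z+\zeta)|\le4 .
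\]
Let $\Phi_\tau$ be the time-$\tau$ flow of $G$ followed by that of $F$, and let $H\coloneqq F+G$. If $\tau_0\le c_0$ and $z_{i+1}=\Phi_{\tau_i}(z_i)$, then
\[
|H(z_n)-H(z_0)|\le C\tau_0+C\sum_{i<n}\tau_ie^{-c_0/\tau_i}B(z_i).
\]
\end{lemma}

\begin{proof}
Write $D_F\coloneqq\{\cdot,F\}$. The Taylor series in $h$ of $\varphi\circ\Phi_h$ is $e^{hD_G}e^{hD_F}\varphi$. By the Baker--Campbell--Hausdorff formula and the Jacobi identity, it equals $e^{hD_Z}\varphi$ for a formal series $Z=H+\sum_{k\ge1}h^kZ_k$. In particular $Z\circ\Phi_h=Z$ as formal series.

In Dynkin's form of the formula \cite{Dyn}, $Z_k$ is a linear combination of the functions obtained by applying $k-1$ operators from $\{D_F,D_G\}$ to the bracket of $F$ and $G$. The sum of the moduli of the coefficients is at most the coefficient of $h^{k+1}$ in $-\log(2-e^{2h})$. Evaluating at $h=1/4$ shows that this is at most $2\cdot4^{k+1}$. We apply Cauchy's estimate $k-1$ times, each time losing a radius $1/(2k)$ and a factor $4k$. This gives
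\begin{equation}\label{e:Zk}
|Z_k|\le2(16k)^kB(z)\qquad\text{on the ball of radius $1/2$ around $z$.}
\end{equation}

For $\tau\le c_0$ let $q\coloneqq\lfloor c_0/\tau\rfloor$ and $H_\tau\coloneqq H+\sum_{k\le q}\tau^kZ_k$. For complex $|h|\le1/(32q)$ the point $\Phi_h(z)$ is within $1/8$ of $z$, and $|H(\Phi_h(z))-H(z)|\le2|h|B(z)$. Hence the holomorphic function
\[
h\mapsto\Big(H+\sum_{k\le q}h^kZ_k\Big)(\Phi_h(z))-\Big(H+\sum_{k\le q}h^kZ_k\Big)(z)
\]
is bounded by $5B(z)$ on this disc. It vanishes to order at least $q+1$ at the origin. Since $32q\tau\le0.32<1/e$, the Schwarz lemma yields
\begin{equation}\label{e:onestep}
|H_\tau(\Phi_\tau(z))-H_\tau(z)|\le5B(z)(0.32)^{c_0/\tau}\le C\tau e^{-c_0/\tau}B(z).
\end{equation}

It remains to account for the changes of step. For fixed $k$, the sequence $i\mapsto\tau_i^k\mathbf 1_{\{k\tau_i\le c_0\}}$ has total variation at most $2\min\{\tau_0,c_0/k\}^k$. Taking suprema over real points, \eqref{e:Zk} gives
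\[
\sum_i\sup|H_{\tau_{i+1}}-H_{\tau_i}|\le16\sum_{k\ge1}16k\tau_0\,(16c_0)^{k-1}\le C\tau_0 .
\]
In the same way $\sup|H_{\tau_i}-H|\le C\tau_0$. Summing \eqref{e:onestep} along the orbit proves the lemma.
\end{proof}

\begin{theorem}\label{t:stab}
Assume $(v)$ and $(W)$, and let $\widehat\Psi\in\Pp_c(Y)$ and $\tau_0\le c_0$. Then, for every $n$,
\[
|\E_n|\le C\tau_0+C\sum_{i<n}\tau_ie^{-c_0/\tau_i}.
\]
In particular, with a constant step $\tau$ we have $|\E_n|\le C\tau$ for $n\le e^{c_0/\tau}$, and $\E_n$ is bounded if $\limsup_n\tau_n\log n<c_0$.
\end{theorem}

\begin{proof}
First let $\widehat\Psi=\frac1N\sum_a\delta_{(\hat x^a,\hat\lambda^a)}$. We use the norm $\max_a\max\{|x^a|_\infty,|p^a|_1\}$, the bracket equal to $N$ times the canonical one, and the functions
\[
F\coloneqq\frac1N\sum_a\Lambda_{\hat\lambda^a}(p^a),\qquad G\coloneqq\frac1{2N^2}\sum_{a,b}W(x^a,x^b).
\]
Then \eqref{e:scheme} is the iteration of Lemma~\ref{l:bea}. If $|\im p|_1<1$, then $\re e^{p\cdot v}\ge\cos(1)\,|e^{p\cdot v}|$. So $\Lambda_{\hat\lambda}$ is holomorphic there, with $|\nabla\Lambda_{\hat\lambda}|_\infty\le1/\cos(1)\le2$. Together with $(W)$, this verifies the assumptions of the lemma.

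A general $\widehat\Psi$ is a weak limit of empirical measures supported in $\spt\widehat\Psi$. By induction on $n$, the corresponding continuous maps $(x_n,p_n)$ converge uniformly on $\spt\widehat\Psi$. Hence \eqref{e:E} passes to the limit.
\end{proof}

\section{The energy change at a single crossing}\label{s:kick}

All our lower bounds come from the game
\begin{equation}\label{e:game}
d=1,\qquad U=[-1,1],\qquad v(u)=u,\qquad W(x,x')=g(x)+g(x'),
\end{equation}
in which the agents evolve independently of each other. We follow an agent starting at $0$ with the label $\hat\lambda_\eps\coloneqq\frac12(\delta_{-\eps}+\delta_{1-\eps})$, so that only two strategies are ever used. Then $\Lambda_{\hat\lambda_\eps}(p)=f(p)-\eps p-\log2$, and the scheme reads
\begin{equation}\label{e:model}
p_{n+1}=p_n-\tau_ng'(x_n),\qquad x_{n+1}=x_n+\tau_n\big(\sigma(p_{n+1})-\eps\big).
\end{equation}
In this section we study the case of a small constant step $\tau$ and $\eps=0$:
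\begin{equation}\label{e:zero}
p_{n+1}=p_n-\tau g'(x_n),\qquad x_{n+1}=x_n+\tau\sigma(p_{n+1}),\qquad n\in\Z .
\end{equation}

We begin with the continuous orbit. For $R\ge2$ set
\[
w\coloneqq\frac1{\cosh(R/2)},\qquad\mu\coloneqq\tanh\frac R2,\qquad s\coloneqq\frac2\mu\arccos(-w),\qquad\xi(t)\coloneqq\cosh\frac{\mu t}2 .
\]
Then $w<0.65$ and $\mu>3/4$, so that $\mu s/2\in[\pi/2,3\pi/4]$ and $s\in[\pi,2\pi]$. A direct computation shows that the solution of $\dot X=\sigma(P)$, $\dot P=-g'(X)$ with $X(0)=0$ and $X(\pm\infty)=\pm R$ is given by
\begin{equation}\label{e:exact}
e^P=\frac{\mu^2}{w(w+\xi)},\quad\sigma(P)=\frac{\mu^2}{1+w\xi},\quad
g'(X)=\frac{\mu\sinh(\mu t/2)}{2(w+\xi)},\quad\cosh\frac X2=\frac{w+\xi}{1+w\xi}.
\end{equation}
Since
\begin{equation}\label{e:factor}
w+\xi(t)=2\sinh\frac{\mu(t-\ii s)}4\,\sinh\frac{\mu(t+\ii s)}4,
\end{equation}
the solution is holomorphic for $|\im t|<s$, and $P$ has logarithmic singularities at $\pm\ii s$.

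On a line $|\im t|=s-\delta$, with $\tau\le\delta\le s$, we use the following weights, which are functions of $u\coloneqq\re t$:
\begin{gather*}
r\coloneqq\min\{1,|u|+\delta\},\qquad\omega\coloneqq e^{-\mu|u|/2},\qquad\nu\coloneqq1+w/\omega,\qquad L\coloneqq1+\log\nu,\\
\phi\coloneqq(\nu-1)/\nu^2,\qquad\psi\coloneqq\omega^2\nu^2=(\omega+w)^2,\qquad\chi\coloneqq\phi\,\nu^{1/2}L .
\end{gather*}
They change by bounded factors when $u$ changes by $\tau$, so sums over a grid of step $\tau$ can be compared with integrals. We have $\psi/\nu\le2\omega$ and $\chi\le C$. Moreover,
\begin{equation}\label{e:weights}
\int_\R\chi\le C,\qquad\int_{-\infty}^u\phi\le\frac C{\nu(u)}\quad(u\le0),\qquad
\int_u^{u'}\frac\psi{r^2}\le\frac{CL(u')}{r(u)}\quad(0\le u\le u').
\end{equation}
For the first two bounds take $\nu$ as the variable of integration. For the third use $\mu u'/2\le\log(\nu(u')/w)$, which gives $w^2u'\le CL(u')$.

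From \eqref{e:factor} we get $|w+\xi|\asymp r/\omega$. Since $|\im\mu t/2|\le3\pi/4$ and $w<0.65$, we also have $|1+w\xi|\asymp\nu$. Therefore \eqref{e:exact} gives, uniformly in $R$,
\begin{equation}\label{e:bounds}
\begin{aligned}
|\sigma(P)|&\le C/\nu,&|\sigma'(P)|&\le Cr\phi,&|X'''|&\le C\phi,\\
|\sigma(X)|&\le C/r,&|\sigma'(X)|&\le C\psi/r^2,&|P'''|&\le C\omega/r^3 .
\end{aligned}
\end{equation}

For $z$ on such a line we put $z_n\coloneqq z+n\tau$ and $u_n\coloneqq\re z_n$. A subscript $n$ on a weight means evaluation at $u_n$. We look for solutions of \eqref{e:zero} in the form
\[
x_n=X(z_n)+\beta_n,\qquad p_n=P(z_n-\tau/2)+\alpha_n .
\]
The equations become
\begin{equation}\label{e:error}
\begin{aligned}
\alpha_{n+1}-\alpha_n&=-\tau\big[\sigma(x_n)-\sigma(X(z_n))\big]+a_n,\\
\beta_{n+1}-\beta_n&=\tau\big[\sigma(p_{n+1})-\sigma(P(z_n+\tau/2))\big]+b_n,
\end{aligned}
\end{equation}
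where $a_n$ and $b_n$ are the errors of the midpoint rule:
\begin{align*}
a_n&\coloneqq\tau P'(z_n)-P(z_n+\tau/2)+P(z_n-\tau/2)=O(\tau^3\omega_n/r_n^3),\\
b_n&\coloneqq\tau X'(z_n+\tau/2)-X(z_{n+1})+X(z_n)=O(\tau^3\phi_n).
\end{align*}

\begin{lemma}\label{l:complex}
There is an absolute constant $M\ge1$ such that the following holds for all $R\ge2$ and all $\tau$ below an absolute threshold. There is a family $(x_n(z),p_n(z))_{n\in\Z}$ of solutions of \eqref{e:zero}, continuous in the strip $|\im z|\le s-M\tau$ and holomorphic in its interior, such that:
\begin{itemize}
\item[$(i)$] $x_n(z+\tau)=x_{n+1}(z)$, and the real values of $z$ give exactly the real solutions with $x_n\to-R$ as $n\to-\infty$;
\item[$(ii)$] $|\alpha_n|\le L_n/10$ and $|\beta_n|\le r_n/10$, and with $\gamma\coloneqq(\tau/r(0))^{3/2}$ we have
\begin{align*}
|\alpha_n|&\le C\gamma,&|\beta_n|&\le C\tau^{3/2}/\nu_n&&\text{if }u_n\le0,\\
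|\alpha_n|&\le C\gamma L_n,&|\beta_n|&\le C(\tau^{3/2}+\gamma r_n^2)&&\text{if }u_n>0;
\end{align*}
\item[$(iii)$] $|\sigma(p_n)|\le C\nu_n^{-1/2}$, $|\sigma'(p_n)|\le Cr_n\chi_n$, $|\sigma(x_n)|\le C/r_n$, and $|\sigma'(x_n)|\le C\psi_n/r_n^2$;
\item[$(iv)$] as $n\to+\infty$, $x_n(z)$ converges locally uniformly to a limit $R^+(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Sum \eqref{e:error} from $-\infty$, and regard the result as a fixed point problem in the unit ball of the norm $\sup_{n\le n_*}\max\{|\alpha_n|,\omega_n^{-1/2}|\beta_n|\}$. By \eqref{e:add}, \eqref{e:bounds}, and $\phi\le\omega/w$, both the size and the Lipschitz constant of the map are at most $C\omega_{n_*}^{1/2}/w$. For $n_*$ sufficiently negative it is a contraction, locally uniformly in $z$. We obtain a unique solution with $\alpha_n\to0$ and $\beta_n/\omega_n$ bounded as $n\to-\infty$. It is holomorphic in $z$. By uniqueness it is real for real $z$ and satisfies $x_n(z+\tau)=x_{n+1}(z)$.

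Conversely, take a real solution with $x_n\to-R$ as $n\to-\infty$. Then $p_{n+1}-p_n\to\mu\tau/2$, so $\sigma(p_n)$ and $x_n+R$ decay exponentially. Hence $p_n-\mu n\tau/2$ converges, and there is a real $z$ for which $\alpha_n\to0$. It follows that $\beta_n/\omega_n$ is bounded, so the solution belongs to our family. This gives $(i)$.

We now continue the solution forward. Fix a small absolute $\eta\le1/10$, and suppose that
\begin{equation}\label{e:boot}
|\alpha_n|\le\eta L_n,\qquad|\beta_n|\le\eta r_n .
\end{equation}
By \eqref{e:bounds}, the numbers $q$ in \eqref{e:add} corresponding to $p_n$ and to $x_n$ satisfy $|q-1|\le1/2$. Thus no pole of $\sigma$ is met, $(iii)$ holds, and
\begin{align}
|\alpha_{n+1}-\alpha_n-a_n|&\le C\tau\psi_nr_n^{-2}|\beta_n|,\label{e:da}\\
|\beta_{n+1}-\beta_n|&\le C\tau\phi_n\big(r_n|\alpha_{n+1}|e^{|\alpha_{n+1}|}+\tau^2\big).\label{e:db}
\end{align}
We prove the estimates in $(ii)$ inductively, in the order $\dots,\alpha_n,\beta_n,\alpha_{n+1},\dots$, with constants independent of $M$. Each of them uses \eqref{e:boot} only for earlier terms. Since $\gamma\le M^{-3/2}$ and $r\ge\tau$, they imply \eqref{e:boot} for the current term if $M$ is large and $\tau$ is small. They also imply $|\alpha_{n+1}|\le1$ when $u_n\le0$.

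Let $u_n\le0$ and $B_n\coloneqq\sup_{j\le n}\nu_j|\beta_j|$, which is finite. Summing \eqref{e:da} gives
\[
|\alpha_{n+1}|\le C\omega_n\big(B_n/r_n+\tau^2/r_n^2\big).
\]
We insert this in \eqref{e:db}, and use \eqref{e:weights} and the bound $\nu_n\phi_j\le1$ for $j\le n$. We find
\[
B_{n+1}\le C\sum_{j\le n}\tau\omega_jB_j+C\tau^2\log(1/\tau).
\]
Gronwall's inequality gives $B_{n+1}\le C\tau^{3/2}$, and so $|\alpha_{n+1}|\le C\gamma$.

Let $n_0$ be the first index with $u_{n_0}>0$. For $n\ge n_0$, \eqref{e:db} gives
\begin{equation}\label{e:betaout}
|\beta_n|\le C\tau^{3/2}+C\sum_{j=n_0}^n\tau r_j\chi_j\frac{|\alpha_j|}{L_j}.
\end{equation}
We insert this in \eqref{e:da}, exchange the two sums, and use the last bound in \eqref{e:weights}. Since $\tau^{3/2}/r(0)+\sum_j|a_j|\le C\gamma$, we obtain
\[
\frac{|\alpha_{n+1}|}{L_{n+1}}\le C\gamma+C\sum_{j=n_0}^n\tau\chi_j\frac{|\alpha_j|}{L_j}.
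\]
Gronwall's inequality gives $|\alpha_{n+1}|\le C\gamma L_{n+1}$. The bound on $\beta_n$ follows from \eqref{e:betaout}, because $\sum_{j=n_0}^n\tau r_j\chi_j\le Cr_n^2$. This completes the induction. Finally, $(iv)$ follows from the first bound in $(iii)$.
\end{proof}

From now on, real sequences are extended to real indices by linear interpolation.

\begin{proposition}\label{p:kick}
Let $(x_n,p_n)$ be a real solution of \eqref{e:zero} with $x_n\to-R\le-2$ as $n\to-\infty$, where $\tau$ is below an absolute threshold. Let $\theta$ be the real index at which $x$ vanishes, and $R^+\coloneqq\lim_{n\to+\infty}x_n$. Then
\begin{equation}\label{e:kick}
g(R^+)-g(R)=4\pi e^{-2\pi s/\tau}\big(\sin2\pi\theta+O(\sqrt\tau)\big).
\end{equation}
Moreover, for all $n\in\Z$ and $T>0$,
\begin{equation}\label{e:real}
p_n\le R+C-\frac\tau4|n-\theta|,\qquad
\sum_{\tau|j-\theta|\le T}\tau\big(\sigma'(x_j)+\sigma'(p_j)\big)\le C(1+Te^{-R}).
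\end{equation}
\end{proposition}

\begin{proof}
The function $\Kk(z)\coloneqq g(R^+(z))-g(R)$ is $\tau$-periodic, holomorphic, and bounded by $1$ in the strip of Lemma~\ref{l:complex}. We compute it on the upper boundary $\im z=s-M\tau$.

Put $I_n\coloneqq w(1+e^{p_n})\cosh(x_n/2)$, so that $I_n\to e^{\Kk}$ as $n\to+\infty$. With $S\coloneqq\sigma(p_{n+1})$ and $y\coloneqq\sigma(x_n)$, identity \eqref{e:add} gives
\[
\frac{I_{n+1}}{I_n}=\frac{e^{-\tau S/2}\big(1+y(e^{\tau S}-1)\big)}{1+S(e^{\tau(y-1/2)}-1)} .
\]
If $(1+|y|)|h|$ is small, then $\log(1+y(e^h-1))=yh+O(|y(1-y)||h|^2)$. We apply this to the numerator and to the denominator. The first-order terms cancel, and Lemma~\ref{l:complex}$(iii)$ gives
\[
|\log(I_{n+1}/I_n)|\le C\tau^2\big(\omega_n/r_n^2+\chi_n/r_n\big)\qquad\text{if }u_n\ge\sqrt\tau .
\]
Let $m$ be the first index with $u_m\ge\sqrt\tau$. Summing over $n\ge m$ we get $e^{\Kk}=I_m(1+O(\sqrt\tau))$.

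At this index $r_m\asymp\sqrt\tau$, and hence
\[
\beta_m=O(\tau),\qquad p_m=P(z_m)+\alpha_m+O(\sqrt\tau),\qquad\sigma(P(z_m))=1+O(\sqrt\tau).
\]
Since $w(1+e^P)\cosh(X/2)=1$, identity \eqref{e:add} gives $I_m=e^{\alpha_m}+O(\sqrt\tau)$. As $|\Kk|\le1$ and $|\alpha_m|\le1$, we may take logarithms. Using \eqref{e:da} and Lemma~\ref{l:complex}$(ii)$, we conclude that
\[
\Kk(z)=\alpha_m+O(\sqrt\tau)=\sum_{j\in\Z}a_j+O(\sqrt\tau).
\]

By \eqref{e:factor} and \eqref{e:bounds}, the third derivative of $P(t)+\log(t-\ii s)$ is $O((1+|u|)^{-3})$ on our line. So, up to an error $O(\tau^2)$, we may replace $P$ by $-\log(t-\ii s)$ in the last sum. Let $\zeta\coloneqq(z-\ii s)/\tau$, so that $\im\zeta=-M$. The sum becomes
\[
\sum_{j\in\Z}\Big(\log\frac{\zeta+j+\frac12}{\zeta+j-\frac12}-\frac1{\zeta+j}\Big)=\ii\pi-\pi\cot\pi\zeta=-2\pi\ii\sum_{k\ge1}e^{-2\pi\ii k\zeta}.
\]
Write $\Kk(z)=\sum_{k\in\Z}\Kk_ke^{-2\pi\ii kz/\tau}$. Computing the coefficients on the upper boundary, we find
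\[
\Kk_1=e^{-2\pi s/\tau}\big(-2\pi\ii+O(\sqrt\tau)\big),\qquad|\Kk_k|\le e^{-2\pi k(s/\tau-M)}\quad(k\ge2).
\]
Since $\Kk$ is real on the real axis, $\Kk_{-k}=\overline{\Kk_k}$. Thus, for real $z$,
\begin{equation}\label{e:Kreal}
\Kk(z)=\Kk_0-4\pi e^{-2\pi s/\tau}\big(\sin(2\pi z/\tau)+O(\sqrt\tau)\big).
\end{equation}

For real $z$ we have $r\equiv1$ and $\gamma=\tau^{3/2}$, so $\beta_n=O(\tau^{3/2})$. As $X'(0)=1-w>1/3$, it follows that $\theta=-z/\tau+O(\sqrt\tau)$. It also follows that $x_0(z^*)=0$ for some real $z^*=O(\tau^{3/2})$. Now \eqref{e:zero} is invariant under $(x_n,p_n)\mapsto(-x_{-n},p_{1-n})$. A solution with $x_0=0$ has $p_1=p_0$, so it is fixed by this symmetry. Hence $\Kk(z^*)=0$, and \eqref{e:Kreal} gives $\Kk_0=O(\sqrt\tau e^{-2\pi s/\tau})$. This proves \eqref{e:kick}.

For real $u$ we have $P(u)\le R/2+1-3|u|/8$, and $|\alpha_n|\le C\tau^{3/2}(1+|u_n|)$. This gives the first bound in \eqref{e:real}. The second follows from Lemma~\ref{l:complex}$(iii)$, \eqref{e:weights}, and $w^2\le4e^{-R}$.
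\end{proof}

\section{Escaping trajectories}\label{s:escape}

We return to \eqref{e:model}, with $x_0=p_0=0$. We assume $\sum_n\tau_n=\infty$ and $0<\tau_0,\eps\le\bar\tau$, where $\bar\tau\le c_0$ is a sufficiently small absolute constant. We write $t(\theta)$ for the interpolant of $t_n$, and set
\[
H_n\coloneqq f(p_n)-\eps p_n+g(x_n)=\E_n+\log2,\qquad p^*\coloneqq\log\frac\eps{1-\eps},\qquad\Gamma\coloneqq\frac2{\eps(1-\eps)} .
\]
Here $\E_n$ is the energy error of the single agent. Note that $f(p)-\eps p\ge0$, so $g(x_n)\le H_n$.

The increment $x_{n+1}-x_n$ has the sign of $p_{n+1}-p^*$, and $p_{n+1}-p_n$ has the sign of $-x_n$. The steps are invertible, so the orbit never meets the fixed point $(0,p^*)$. If $x_n=0$, then $p_{n+1}=p_n\ne p^*$. Hence every zero of $x$ is a strict change of sign.

There are infinitely many such zeros. Indeed, suppose that $x_n\ge0$ for all large $n$. Then $p_n$ is eventually nonincreasing, and it cannot fall below $p^*$, since otherwise $x_n\to-\infty$. So $x_n$ is eventually nondecreasing and $\sum_n\tau_ng'(x_n)<\infty$. This forces $(x_n,p_n)=(0,p^*)$ for large $n$, which is impossible. The case $x_n\le0$ is analogous.

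We denote by $0=\theta_0<\theta_1<\dots$ the real indices at which $x$ crosses zero upwards. They are continuous functions of $\eps$. On $[\theta_k,\theta_{k+1}]$, the sequence $p_n$ first decreases and then increases. The sequence $x_n$ rises to a maximum $R_k$ at an index $i_k$, falls to a minimum $-R_k'$ at an index $i_k'$, and rises again. At both indices $|p_n-p^*|\le1$.

\begin{lemma}\label{l:turn}
The following facts hold.
\begin{itemize}
\item[$(i)$] $H_n=g(R_k)+O(\sqrt{\bar\tau})$ for $\theta_k\le n\le\theta_{k+2}$. In particular $R_0\in[2.6,2.7]$, and $|R_{k+1}-R_k|\le0.1$ whenever $R_k\ge2.4$.
\item[$(ii)$] If $R_k\ge2.4$, then $R_k'=R_k+O(\eps)$ and
\begin{equation}\label{e:period}
t(\theta_{k+1})-t(\theta_k)=\Gamma R_k+O(\log(1/\eps)).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Delta$ for the increment from $n$ to $n+1$. Since $g'(x_n)\Delta x+(\sigma(p_{n+1})-\eps)\Delta p=0$, the monotonicity of $\sigma$ gives
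\begin{equation}\label{e:crude}
|\Delta H|\le|\Delta x|\,|\Delta\sigma(x)|+|\Delta p|\,|\Delta\sigma(p)| .
\end{equation}
So $H_n$ changes by $O(\bar\tau)$ on any range in which $x_n$ and $p_n$ have boundedly many intervals of monotonicity. Moreover $H_{i_k}=g(R_k)+O(\eps\log(1/\eps))$. Since $H_0=\log2=g(2.63\ldots)$, we obtain $(i)$.

For $i_k\le n<i_k'$ we have $|\Delta x|\le\eps\tau_n$, and $\sigma(p_n)\le C\eps$. Hence \eqref{e:crude} gives $H_{i_k'}=H_{i_k}+O(\eps)$. The function $f(p)-\eps p$ varies by $O(\eps)$ on $[p^*-1,p^*+1]$. Therefore $R_k'=R_k+O(\eps)$.

To compute the times, note that $|\Delta p|\ge\tau_n/5$ when $|x_n|\ge1$. On a range of consecutive indices with $|x_n|\ge1$, comparison with an integral therefore gives
\begin{equation}\label{e:S}
\sum_n\tau_n\sigma(\pm p_{n+1})\le C\max_nf(\pm p_{n+1}).
\end{equation}

We claim that $\sum_{i_k\le n<i_k'}\tau_n\sigma(p_{n+1})=O(\eps)$. For the indices with $|x_n|\ge1$ this is \eqref{e:S}. The passages from $R_k$ to $1$ and from $-1$ to $-R_k'$ each take time at least $1/\eps$. So between them $p_n\le p^*+1-1/(5\eps)$, and $\sigma(p_n)\le\eps^2$. The passage from $1$ to $-1$ thus takes time $O(1/\eps)$, and the claim follows. Consequently
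\[
t_{i_k'}-t_{i_k}=(R_k+R_k')/\eps+O(1)=2R_k/\eps+O(1).
\]

On the way up,
\[
(1-\eps)\big(t_{i_k}-t(\theta_k)\big)-R_k=\sum_{\theta_k\le n<i_k}\tau_n\sigma(-p_{n+1})+O(1).
\]
Let $m>\theta_k$ be the first index with $x_m\ge1$. By \eqref{e:S}, the indices $n\ge m$ contribute $O(\log(1/\eps))$. Again by \eqref{e:S}, $1\le R_k-x_m\le Ce^{p_m}$. Hence $p_{n+1}\ge p_m\ge-C$ for $\theta_k\le n<m$. On these indices the speed is at least $c$, so they contribute $O(1)$. The ascent from $i_k'$ to $\theta_{k+1}$ is treated in the same way. Adding the three durations gives \eqref{e:period}.
\end{proof}

We shall use $\eps$ as a shooting parameter. Let $K\ge160$ be an absolute constant, to be fixed in the next proof; $\bar\tau$ is chosen afterwards. Fix $\eps_0\le e^{-K/\bar\tau}$, and let $\eps\in[\eps_0,2\eps_0]$. We call an index $N$ \emph{flat} if
\[
|\tau_j-\tau_N|\le\eps_0^{1/4}\qquad\text{whenever }|j-N|\le\eps_0^{-1/8},
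\]
and \emph{regular} if, in addition, $\tau_N\ge K/\log(1/\eps_0)$.

\begin{lemma}\label{l:kick}
Let $k\ge1$, $R_{k-1}\ge2.5$, and $\theta_k=N\pm\frac14$ with $N$ regular. Assume that $R_{k-1}\le\eps_0^{-1/10}$ or that the steps are constant. Then $\pm(R_k-R_{k-1})\ge e^{-40/\tau_N}$.
\end{lemma}

\begin{proof}
Write $\tau\coloneqq\tau_N$, $R\coloneqq R_{k-1}$, and $\theta\coloneqq\theta_k$. Regularity gives $\eps_0\le e^{-K/\tau}$. Since $|x_N|\le\bar\tau$ and $p_N\ge p^*-1$, Lemma~\ref{l:turn}$(i)$ gives $(1-\eps)p_N=R/2+O(1)$.

\smallskip
\emph{Case 1: $R\le\eps_0^{-1/10}$.} Let $(x_j^0,p_j^0)$ be the solution of \eqref{e:zero} which equals $(x_N,p_N)$ at $j=N$. The sequence $x^0_j$ is increasing, so $p^0_j$ has at most two intervals of monotonicity. By \eqref{e:crude}, and since $\eps p_N$ is small,
\[
f(p_j^0)+g(x_j^0)=g(R)+O(\sqrt{\bar\tau})\qquad\text{for all }j\in\Z .
\]
Hence $x_j^0$ converges as $j\to-\infty$, and then $p^0_j\to-\infty$. The limit of $x^0_j$ is therefore $-R^0$ with $|R^0-R|\le1/2$, and Proposition~\ref{p:kick} applies. Near $N$ the increments of $x$ are at least $c\tau$. So $x^0$ vanishes at $\theta+O(\eps_0^{1/4}/\tau)$. Let $R^+$ be the limit of $x^0_j$ at $+\infty$. Since $s\le2\pi$ and $4\pi^2<40$, \eqref{e:kick} gives
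\begin{equation}\label{e:kick0}
\pm(R^+-R^0)\ge2e^{-40/\tau}.
\end{equation}

Let $\ell\coloneqq\lceil4R/\tau+200/\tau^2\rceil$. Then $\ell\le\eps_0^{-1/8}<N$, where the last inequality follows from \eqref{e:period}. By \eqref{e:real},
\[
p^0_{N\pm\ell}\le C-50/\tau,\qquad x^0_{N+\ell}=R^++O(e^{-50/\tau}),\qquad x^0_{N-\ell}=-R^0+O(e^{-50/\tau}).
\]
Put $\delta_j\coloneqq|x_j-x_j^0|+|p_j-p_j^0|$. For real $a,h$ we have $\sigma'(a+h)\le e^{|h|}\sigma'(a)$. So, within $[N-\ell,N+\ell]$ and as long as $\delta_j\le1$,
\[
\max\{\delta_{j-1},\delta_{j+1}\}\le\big(1+C\tau(\sigma'(x_j^0)+\sigma'(p_j^0))\big)\delta_j+C\eps_0^{1/4}.
\]
Since $\delta_N=0$, Gronwall's inequality and \eqref{e:real} give $\delta_j\le\eps_0^{1/8}e^{C/\tau}$ in this window. We fix $K$ so large that this is at most $e^{-50/\tau}$.

It follows that $x_j>0$ for $N<j\le N+\ell$, and that the maximum of $x_j$ over these indices is $R^++O(e^{-50/\tau})$. If $i_k>N+\ell$, then $R_k-x_{N+\ell}\le Ce^{p_{N+\ell}}$ by \eqref{e:S}. In either case $R_k=R^++O(e^{-50/\tau})$. In the same way $R_{k-1}'=R^0+O(e^{-50/\tau})$. We conclude by \eqref{e:kick0} and $R_{k-1}'=R+O(\eps)$.

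\smallskip
\emph{Case 2: the steps are constant and $R>\eps_0^{-1/10}$.} Here $R^2e^{-R/6}\le\eps$. We use the identity
\begin{equation}\label{e:poisson}
D_h(\theta)\coloneqq\lim_{n\to\infty}h\Big[\sum_{j\le n}\sigma(h(j-\theta))-\Big(n+\frac12-\theta\Big)\Big]
=-\sum_{q\ge1}\frac{2\pi\sin2\pi q\theta}{\sinh(2\pi^2q/h)},
\end{equation}
valid for all $h>0$ and $\theta\in\R$. Both sides vanish at $\theta=0$. Their derivatives agree by Poisson summation, because the Fourier transform of $\sigma'$ is $y\mapsto\pi y/\sinh\pi y$.

Let $h\coloneqq(1-\eps)\tau$ and $\ell\coloneqq\lfloor R/(2\tau)\rfloor$. For $|j-N|\le\ell+1$ we have $p_j\ge R/5$, and hence $x_j=h(j-\theta)+O(Re^{-R/5})$. On the rest of the ascent, which lasts a time $O(R)$, we have $|x_j|\ge R/3$. Therefore there are numbers $P_+$ and $P_-$ such that
\[
p_{j+1}=P_\pm-\frac\tau2\Big|j+\frac12-\theta\Big|+O(e^{-R/6}),
\]
with $P_+$ for $N+\ell\le j\le i_k$ and $P_-$ for $i_{k-1}'\le j<N-\ell$. Summing the equation for $p$ over $|j-N|\le\ell$ gives
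\[
P_+-P_-=-\tau\Big[\sum_{|j-N|\le\ell}\sigma(x_j)-\Big(N+\ell+\frac12-\theta\Big)\Big]+O(\eps)=-\frac{D_h(\theta)}{1-\eps}+O(\eps).
\]
Summing the equation for $x$ from $N+\ell$ to $i_k$ gives
\[
R_k=\tau(N+\ell-\theta)-\eps\tau(i_k-\theta)+\tau\sum_{j\ge N+\ell}\sigma\Big(P_+-\frac\tau2\Big(j+\frac12-\theta\Big)\Big)+O(\eps),
\]
where we have added the terms $j\ge i_k$, which contribute $O(\eps)$. By \eqref{e:poisson} with step $\tau/2$, the term containing the sum equals $2P_+-\tau(N+\ell-\theta)+O(e^{-4\pi^2/\tau})$. Moreover $\tau(i_k-\theta)=2P_++O(\log(1/\eps))$. Thus
\[
R_k=2(1-\eps)P_++O(e^{-4\pi^2/\tau}).
\]
The same computation applies to $R_{k-1}'$ and $P_-$. Altogether,
\[
R_k-R_{k-1}=-2D_h(\theta)+O(e^{-4\pi^2/\tau})=8\pi e^{-2\pi^2/h}\sin2\pi\theta+O(e^{-4\pi^2/\tau}),
\]
which implies the claim.
\end{proof}

Given integers $0=N_0<N_1<\dots$, put $d_j\coloneqq t_{N_{j+1}}-t_{N_j}$. We say that a compact interval $I\subseteq[\eps_0,2\eps_0]$ \emph{follows} $N_1,\dots,N_k$ if
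\[
|\theta_j-N_j|\le\tfrac14\ \text{ on $I$ for all $j\le k$},\qquad\theta_k(I)=[N_k-\tfrac14,N_k+\tfrac14].
\]
The next proposition shows that the crossing times can be prescribed.

\begin{proposition}\label{p:steer}
Assume that $|\eps_0d_0-4|\le1/2$ and that $d_j\ge d_0$ for all $j$.
\begin{itemize}
\item[$(i)$] Some interval follows $N_1$.
\item[$(ii)$] If $I$ follows $N_1,\dots,N_k$, then on $I$ we have $R_j\ge2.5$ and $\Gamma R_j=d_j+O(\log(1/\eps_0))$ for all $j<k$.
\item[$(iii)$] Suppose moreover that $N_k$ is regular, that $d_{k-1}\le\frac12\eps_0^{-11/10}$ or the steps are constant, and that
\begin{equation}\label{e:allowed}
|d_k-d_{k-1}|\le\tfrac12\eps_0^{-1}e^{-40/\tau_{N_k}} .
\end{equation}
Then a subinterval of $I$ follows $N_1,\dots,N_{k+1}$.
\end{itemize}
For regular $N_k$, the right-hand side of \eqref{e:allowed} is at least $\frac12\eps_0^{-3/4}$.
\end{proposition}

\begin{proof}
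The last assertion follows from $K\ge160$. We shall use the following fact: if the range of a continuous function on an interval contains $[a,b]$, then some compact subinterval is mapped exactly onto $[a,b]$.

By Lemma~\ref{l:turn}, $t(\theta_1)\ge5/\eps_0$ at $\eps=\eps_0$ and $t(\theta_1)\le3/\eps_0$ at $\eps=2\eps_0$. This gives $(i)$.

We prove $(ii)$ by induction, the case $j=0$ being Lemma~\ref{l:turn}. If $R_{j-1}\ge2.5$, then $R_j\ge2.4$, and \eqref{e:period} gives the formula for $\Gamma R_j$. Since $d_j\ge d_0$, it follows that $R_j\ge R_0-O(\eps_0\log(1/\eps_0))\ge2.5$.

For $(iii)$, note that $R_k\ge2.4$ on $I$. Applying \eqref{e:period} twice, we get
\[
t(\theta_{k+1})-t_{N_{k+1}}=\Gamma(R_k-R_{k-1})-(d_k-d_{k-1})+O(\log(1/\eps_0)).
\]
We have $\Gamma\ge1/\eps_0$. So by $(ii)$, Lemma~\ref{l:kick} applies at the points of $I$ where $\theta_k=N_k\pm\frac14$. By \eqref{e:allowed}, the right-hand side above is larger than $1$ at one such point and smaller than $-1$ at another. The steps are at most $1$, so $\theta_{k+1}(I)$ contains $[N_{k+1}-\frac14,N_{k+1}+\frac14]$.
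\end{proof}

We can now prove the two main results.

\begin{theorem}\label{t:escape}
For every constant step $\tau\in(0,\bar\tau]$ there is $\eps\in[e^{-K/\tau},2e^{-K/\tau}]$ such that the solution of \eqref{e:model} with $x_0=p_0=0$ satisfies $\sup_n|x_n|=\infty$ and
\[
\Big|\E_n-\frac{\tau\eps(1-\eps)}{\sqrt8}\sqrt n\,\Big|\le C\qquad\text{for all }n\ge0 .
\]
\end{theorem}

\begin{proof}
Take $\eps_0\coloneqq e^{-K/\tau}$, so that every index is regular. Set
\[
N_1\coloneqq\lfloor4/(\tau\eps_0)\rfloor,\qquad N_{k+1}\coloneqq N_k+N_1+k .
\]
Then $d_k-d_{k-1}=\tau$, and Proposition~\ref{p:steer} gives a decreasing sequence of compact intervals. For $\eps$ in their intersection, $|\theta_k-N_k|\le1/4$ and $R_k=\tau(N_1+k)/\Gamma+O(1)$ for all $k$. In particular $R_k\to\infty$.

Let $N_k<n\le N_{k+1}$. By Lemma~\ref{l:turn}$(i)$, $\E_n=R_k/2+O(1)$. The identity $(N_1+k-\frac12)^2=(N_1-\frac12)^2+2N_k$ gives $|N_1+k-\sqrt{2n}|\le N_1$. Since $\tau N_1/\Gamma\le4$, we obtain $\E_n=\tau\sqrt{2n}/(2\Gamma)+O(1)$, as claimed.
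\end{proof}

\begin{theorem}\label{t:schedule}
There are absolute constants $\kappa,K',n_0>0$ with the following property. Let $n\ge n_0$ and $\bar\tau\ge\tau_0\ge\dots\ge\tau_{n-1}>0$, and assume $t_n\ge K'n/\log n$. Then there is $\eps\in(0,\bar\tau]$ such that the solution of \eqref{e:model} with $x_0=p_0=0$ satisfies $\E_n\ge n^\kappa/8$.
\end{theorem}

\begin{proof}
We extend the steps by $\tau_j\coloneqq\tau_{n-1}$ for $j\ge n$, and set
\[
\kappa\coloneqq\frac{c_0}{16K},\qquad K'\coloneqq\frac{80}\kappa,\qquad\eps_0\coloneqq n^{4\kappa-1},\qquad\tau_*\coloneqq\frac K{\log(1/\eps_0)}\le\frac{2K}{\log n}.
\]
We first raise the amplitude to order $n^\kappa$, and then hold it there as long as the steps exceed $\tau_*$. Afterwards the steps are too small to undo the gain.

The steps smaller than $K'/(2\log n)$ contribute at most half of $t_n$. By monotonicity,
\begin{equation}\label{e:early}
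\tau_j\ge\tau_*\quad\text{and}\quad e^{-40/\tau_j}\ge n^{-\kappa}\qquad\text{whenever }t_j<t_n/2 .
\end{equation}
Any $\lfloor\eps_0^{-1/2}\rfloor$ consecutive indices include a flat one. Otherwise there would be $c\eps_0^{-3/8}$ disjoint windows, in each of which the step drops by more than $\eps_0^{1/4}$, and this is impossible for large $n$. We can therefore choose flat indices $N_1<N_2<\dots$, one after the other, such that
\[
\Big|d_k-\eps_0^{-1}\min\big\{4+\tfrac14kn^{-\kappa},\,n^\kappa\big\}\Big|\le\eps_0^{-1/2}\qquad\text{for all }k\ge0 .
\]
For $k\le4n^{2\kappa}+2$ we have $t_{N_k}\le Cn^{1-\kappa}<t_n/2$. By \eqref{e:early}, $N_k$ is regular and \eqref{e:allowed} holds. For larger $k$ we have $|d_k-d_{k-1}|\le2\eps_0^{-1/2}$, so \eqref{e:allowed} holds whenever $N_k$ is regular. The other assumptions of Proposition~\ref{p:steer} hold for large $n$.

Let $k$ be the first index such that $N_k\ge n$ or $\tau_{N_k}<\tau_*$. Then $k>4n^{2\kappa}+2$, and some interval follows $N_1,\dots,N_k$. We choose $\eps$ in it and put $m\coloneqq\min\{n,N_k\}$. Proposition~\ref{p:steer}$(ii)$ and Lemma~\ref{l:turn}$(i)$ give $H_m\ge n^\kappa/5$. If $m=n$, we are done.

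Otherwise $|x_m|\le1$, and $e^{-c_0/\tau_i}\le n^{-8\kappa}$ for $i\ge m$. We apply Lemma~\ref{l:bea} from the index $m$ on, with $F(p)=f(p)-\eps p$, $G=g$, and the maximum norm. Here $B(z_i)\le C(\sigma(p_{i+1})+\eps)$. By \eqref{e:model},
\[
\sum_{i=m}^{n-1}\tau_i\big(\sigma(p_{i+1})+\eps\big)=x_n-x_m+2\eps(t_n-t_m)\le2H_n+Cn^{4\kappa}.
\]
Therefore $H_n\ge H_m-C-Cn^{-8\kappa}(H_n+n^{4\kappa})$, which gives the claim for large $n$.
\end{proof}

\begin{corollary}\label{c:pop}
In the game \eqref{e:game}, let $\widehat\Psi$ be the law of $(0,\hat\lambda_\eps)$ with $\eps$ uniform in $[0,1/2]$. The solution of \eqref{NCE} is supported in $\{|x|\le3\}$ for all times. If $\tau_0\le\bar\tau$, the scheme behaves as follows.
\begin{itemize}
\item[$(i)$] With a constant step $\tau$, the inclusion $\spt\Psi_n\subseteq\{|x|\le3\}$ holds for all $n\le e^{c_0/\tau}$ and fails for some $n\le e^{3K/\tau}$. The set $\bigcup_n\spt\Psi_n$ is unbounded.
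\item[$(ii)$] The set $\bigcup_n\spt\Psi_n$ is bounded if $\limsup_n\tau_n\log n<c_0$, and it is unbounded if $\limsup_n\tau_n\log n>K'$.
\end{itemize}
\end{corollary}

\begin{proof}
By continuity in $\eps$, the support of $\Psi_n$ consists of the states of all agents with $\eps\in[0,1/2]$. Each of them satisfies $g(x_n)\le\log2+\E_n$. Along the exact flow, likewise, $g(x)\le\log2<g(3)$. The upper bounds follow by applying Theorem~\ref{t:stab} to each agent. The lower bounds follow from Theorems~\ref{t:escape} and~\ref{t:schedule}, since $t_n\ge n\tau_n$ and since, by Lemma~\ref{l:turn}$(i)$, the amplitudes of the current and of the preceding oscillation are $2\E_n+O(1)$.
\end{proof}

\section{Zero-sum matrix games}\label{s:matrix}

Let $\mathcal A_m$ be the set of matrices with at most $m$ rows, at most $m$ columns, and entries in $[-1,1]$. In the game $A\in\mathcal A_m$, the row player chooses a probability vector $\lambda$ to minimize $\lambda\cdot A\rho$, and the column player chooses $\rho$ to maximize it. Alternating multiplicative weights starts from the uniform vectors and sets, componentwise,
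\begin{equation}\label{e:mwu}
\lambda_{n+1}\propto\lambda_ne^{-\tau_nA\rho_n},\qquad\rho_{n+1}\propto\rho_ne^{\tau_nA^\top\lambda_{n+1}} .
\end{equation}
The averaged strategies and their duality gap are
\[
\bar\lambda_n\coloneqq\frac1{t_n}\sum_{i<n}\tau_i\lambda_{i+1},\qquad\bar\rho_n\coloneqq\frac1{t_n}\sum_{i<n}\tau_i\rho_i,\qquad
\gap_n\coloneqq\max_j(A^\top\bar\lambda_n)_j-\min_u(A\bar\rho_n)_u .
\]
For a constant step, $n\,\gap_n$ is the total regret of the two players up to a bounded term \cite[Lemma~3.1]{WTP}.

The iteration \eqref{e:mwu} is the scheme of Section~\ref{s:scheme} for a single agent starting at $0$ with the uniform label. To see this, let $U$ be the set of rows, $v(u)$ the $u$-th row of $A$, and $d$ the number of columns. Take $W(x,x')=V(x)+V(x')$ with $V(x)\coloneqq\log\big(\frac1d\sum_je^{x_j}\big)$. Condition $(W)$ follows from the estimate on $\nabla\Lambda_{\hat\lambda}$ in the proof of Theorem~\ref{t:stab}. Then $\rho_n=\nabla V(x_n)$, $x_n=t_nA^\top\bar\lambda_n$, and $p_n=-t_n\bar\rho_n$. Comparing sums of exponentials with their largest terms, we get
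\begin{equation}\label{e:gap}
\E_n\le t_n\,\gap_n\le\E_n+2\log m .
\end{equation}
Consider in particular the weighted matching pennies game
\[
A_\eps\coloneqq\frac12\begin{pmatrix}1-\eps&-(1-\eps)\\-\eps&\eps\end{pmatrix},
\]
whose unique equilibrium is $\lambda=(\eps,1-\eps)$, $\rho=(\frac12,\frac12)$. The numbers $\log(\lambda_{n,1}/\lambda_{n,2})$ and $\log(\rho_{n,1}/\rho_{n,2})$ are the variables $p_n$ and $x_n$ of \eqref{e:model}, and $\E_n$ is the same as in Section~\ref{s:escape}.

\begin{theorem}\label{t:matrix}
Alternating multiplicative weights has the following properties.
\begin{itemize}
\item[$(i)$] For every constant step $\tau>0$ there is a game in $\mathcal A_2$, with a unique and fully mixed equilibrium, in which $\sqrt n\,\gap_n$ converges to a positive limit and $(\lambda_n,\rho_n)$ tends to the boundary of the strategy space.
\item[$(ii)$] For all sufficiently large $n$ and all $2\le m\le\exp(n^{\kappa/2})$,
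\[
c\,\frac{\log m\,\log n}{n}\le\inf_{1\ge\tau_0\ge\dots\ge\tau_{n-1}>0}\ \sup_{A\in\mathcal A_m}\gap_n\le C\,\frac{\log m\,\log n}{n}.
\]
The upper bound is achieved by the steps $\tau_i=c_0/(2\log(i+3))$, which depend neither on $n$ nor on $m$.
\end{itemize}
\end{theorem}

\begin{proof}
For $a\in(0,1]$, the game $aA$ with steps $\tau_i$ has the same iterates as the game $A$ with steps $a\tau_i$, and $a$ times its gap. So in $(i)$, and in the lower bound of $(ii)$, we may assume $\tau_0\le\bar\tau$.

For $(i)$ we take $A_\eps$ with $\eps$ from Theorem~\ref{t:escape}. By \eqref{e:gap}, $\sqrt n\,\gap_n\to\eps(1-\eps)/\sqrt8$. Since $\E_n\to\infty$, we have $|x_n|+|p_n|\to\infty$, which means that the iterates tend to the boundary.

For the steps indicated in $(ii)$, Theorem~\ref{t:stab} gives $\E_n\le C$, and $t_n\ge cn/\log n$. The upper bound follows from \eqref{e:gap}.

For the lower bound we distinguish two cases. If $t_n\ge K'n/\log n$, then Theorem~\ref{t:schedule} and \eqref{e:gap} give a game $A_\eps$ with $\gap_n\ge n^{\kappa-1}/8$. For large $n$ this exceeds $\log m\log n/n$. If $t_n<K'n/\log n$, we take the $m\times1$ matrix with entries $0,1,\dots,1$. Then
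\[
\gap_n=\frac1{t_n}\sum_{i<n}\tau_i\,\sigma\big(\log(m-1)-t_{i+1}\big).
\]
Keeping only the terms with $t_i\le\log m$, we obtain
\[
\gap_n\ge\sigma(-2)\min\Big\{1,\frac{\log m}{t_n}\Big\}\ge c\,\frac{\log m\,\log n}{n}.\qedhere
\]
\end{proof}

\begin{remark}
In the games of Theorem~\ref{t:matrix}$(i)$, the scheme has no conserved quantity at bounded distance from the energy. So the conditional $O(1/n)$ bound of \cite{KWW} cannot be made unconditional by taking the step small compared with the size of the payoffs. As is usual for worst-case bounds, the matrix depends on the steps, and we make no claim about a fixed finite matrix as $\tau\to0$. In Corollary~\ref{c:pop}, by contrast, neither the game nor the initial distribution depends on the steps.
\end{remark}

\end{document}
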